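\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}{\par\noindent\textit{Proof:}\ }{\hfill$\square$\par\medskip}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\su}{\mathcal{SU}_C(2)}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\tp}{\widetilde{\mathbb{P}}^4}
\newcommand{\po}{\mathbb{P}^3_{\mathcal{O}}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}

\begin{center}
{\LARGE Pencils of conics and the Kummer surface}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
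\noindent Let $C$ be a curve of genus 2 and $\varphi:\pr^4\dashrightarrow\su\cong\pr^3$ the map that classifies extensions of the canonical bundle by its inverse. A theorem of Bolognesi turns $\varphi$ into a conic bundle degenerating over the Kummer surface, by blowing up a cubic cone in the source and a point in the target. We give a short proof of it. Two linear syzygies exhibit $\varphi$ as a family of pencils of plane conics, and a fiber is singular exactly when it contains a secant line of $C$. We also correct two points in the wording of the theorem: the curve must be blown up as well as the cone, and the discriminant includes the exceptional plane.
\end{abstract}

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus 2, with canonical bundle $\omega$. By a theorem of Narasimhan and Ramanan \cite{NR}, the moduli space $\su$ of semistable bundles of rank 2 and trivial determinant is a $\pr^3$, in which the strictly semistable classes form the Kummer quartic $K$. A point $e$ of $\pr^4=\pr\Ext^1(\omega,\omega^{-1})=|\omega^3|^*$ determines an extension
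$$0\lra\omega^{-1}\lra E_e\lra\omega\lra 0,$$
and taking the S-equivalence class of $E_e$ defines the classifying map
$$\varphi:\pr^4\dashrightarrow\su .$$
Bertram \cite{Ber} identified $\varphi$ with the map defined by the quadrics through the tricanonical curve $C\subset\pr^4$. This curve lies on a cone $S$ over a twisted cubic, which $\varphi$ contracts to the origin $p=[\OO\oplus\OO]$ of $K$. Bolognesi \cite{Bol} described the other fibers and assembled them into a conic bundle. Our purpose is to prove his result by a shorter route. Section 1 deals with the fibers.

\begin{ithm}\label{A}
For $z\neq p$, the closure of $\varphi^{-1}(z)$ is a plane conic. It is smooth if $z\notin K$. If $z=[L\oplus L^{-1}]$, it is a pair of distinct lines when $L^2\not\cong\OO$ and a double line when $L^2\cong\OO$.
\end{ithm}

In Section 2 we pass to the blow-ups. Let $\po$ be the blow-up of $\su$ at $p$, let $F$ be its exceptional plane, and let $\widetilde K=\Bl_pK$ be the strict transform of $K$. Let $\tp$ be the blow-up of $\Bl_C\pr^4$ along the strict transform of $S$. The main theorem reads as follows.

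\begin{ithm}\label{B}
The fourfold $\tp$ is smooth, and $\varphi$ lifts to a morphism
$$\tilde\varphi:\tp\lra\po$$
which is a conic bundle. Its discriminant locus is the inverse image of the Kummer surface under the blow-up at the origin. More precisely, the discriminant divisor is $\widetilde K+F$.
\end{ithm}

The wording differs from that of \cite{Bol} (we refer to the arXiv text) in two places, and both changes are necessary. First, the source is called $\Bl_S\pr^4$ there. It is introduced by a diagram in which it dominates $\Bl_C\pr^4$, as our $\tp$ does, but it is afterwards treated as the ordinary blow-up of $\pr^4$ along $S$. On the ordinary blow-up the lift of $\varphi$ is not a morphism, and $\tp$ is the closure of its graph (Remark \ref{literal}). Second, the discriminant is called the blow-up of $K$ at the origin. This must be understood to include $F$, because the conics over $F$ are singular, as is already observed in \cite{Bol}.

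The theorem is restated and applied in \cite[Section 5]{BB}, but the only proof we know of is the original one. It obtains the smoothness of the fiber over a stable bundle $E$ from the action of the hyperelliptic involution on $H^0(E\otimes\omega)$, using Kempf's descent lemma and the Atiyah--Bott--Lefschetz formula. It then studies the exceptional divisor separately, through the normal bundle of the twisted cubic. We need none of these steps. A single equation, (\ref{conic}) below, defines the whole conic bundle, and we find the singular fibers by asking which lines $\varphi$ contracts. The only result on vector bundles that we quote is that of Narasimhan and Ramanan, which is needed to state the theorem.

Several ingredients come from earlier work. Lemmas \ref{secant} and \ref{quadrics} are special cases of results of Lange and Narasimhan \cite{LN} and of Bertram \cite{Ber}; we include direct proofs. The planes $\Pi_a$ used below, their pencils of conics, and the structure of $\Bl_S\pr^4$ as a $\pr^2$-bundle all occur in \cite{Bol}. So does the description of the fibers over $K$ by secants, which is extended to higher genus in \cite{AB}. The use of linear syzygies and contracted lines to study a map given by quadrics is a standard technique \cite{HKS,Ver}. Finally, the contraction $\Bl_C\pr^4\to\pr^3$, with the cone as a fiber, is an example of Shepherd-Barron \cite[Example 11.6]{Kac}.

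\section{The classifying map and its fibers}

\subsection{Preliminaries on extensions and quadrics}

Let $\Theta\subset\Pic^1(C)$ be the theta divisor. For $E$ semistable of rank 2 with trivial determinant, let $\theta(E)$ be the locus $\{\xi\in\Pic^1(C): h^0(E\otimes\xi)\neq0\}$ with its determinantal scheme structure. We use the theorem of Narasimhan and Ramanan in the following form (\cite{NR}, see also \cite{Bea}): \emph{$\theta$ is an isomorphism $\su\to|2\Theta|\cong\pr^3$, and the classes $[L\oplus L^{-1}]$, $L\in\Pic^0(C)$, form the Kummer surface $K$, an irreducible quartic with a double point at $p$.}

By Serre duality $\Ext^1(\omega,\omega^{-1})=H^0(\omega^3)^*$, so $|\omega^3|$ embeds $C$ in our $\pr^4$. We write $\langle D\rangle$ for the linear span of an effective divisor $D$. When $\deg D=2$ we call $\langle D\rangle$ a secant line; tangent lines are included.

\begin{lem}\label{secant}
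If $e\notin C$, then $E_e$ is semistable. If moreover $e\in\langle D\rangle$ with $\deg D=2$, then $\varphi(e)=[\omega(-D)\oplus\omega^{-1}(D)]$.
\end{lem}

\begin{pf}
The pull-back map $\Ext^1(\omega,\omega^{-1})\to\Ext^1(\omega(-D),\omega^{-1})$ is dual to the inclusion $H^0(\omega^3(-D))\subset H^0(\omega^3)$. Hence, for any effective $D$, the inclusion $\omega(-D)\to\omega$ lifts to $E_e$ if and only if $e\in\langle D\rangle$. A line subbundle of $E_e$ of positive degree maps nontrivially to $\omega$, so it is such a lift with $\deg D\leq1$. This forces $e\in C$. If $\deg D=2$, the lift is a subsheaf of degree 0 of the semistable bundle $E_e$, hence a subbundle, with quotient $\omega^{-1}(D)$.
\end{pf}

By Riemann--Roch, every $L\in\Pic^0(C)$ is of the form $\omega(-D)$ with $D$ effective, and $D$ is unique if $L\not\cong\OO$. In particular the image of $\varphi$ contains $K$.

Write $C$ as $y^2=f(s,t)$, where $s,t$ is a basis of $H^0(\omega)$ and $f$ is a binary sextic. The embedding in $\pr^4$ is $[x_0:x_1:x_2:x_3:y]=[s^3:s^2t:st^2:t^3:y]$. Put
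$$M=\begin{pmatrix}x_0&x_1&x_2\\x_1&x_2&x_3\end{pmatrix},\qquad
q=\begin{pmatrix}q_0\\q_1\\q_2\end{pmatrix}
=\begin{pmatrix}x_1x_3-x_2^2\\x_1x_2-x_0x_3\\x_0x_2-x_1^2\end{pmatrix},\qquad
Q=y^2-G(x),$$
where $G$ is any quadratic form with $G(s^3,s^2t,st^2,t^3)=f(s,t)$. The minors $q_0,q_1,q_2$ of $M$ generate the ideal of the twisted cubic in $\pr^3$, and that of the cone $S\subset\pr^4$ over it.

The ideal of $C$ is $(q_0,q_1,q_2,Q)$. Indeed, modulo $Q$ every form can be written as $A(x)+yB(x)$. If it vanishes on $C$, the involution $y\mapsto-y$ shows that $A$ and $B$ vanish on the twisted cubic. Note that $C$ misses the vertex of $S$, where $Q\neq0$.

\begin{lem}\label{quadrics}
In suitable coordinates on $\su=\pr^3$, we have $\varphi=[q_0:q_1:q_2:Q]$ on $\pr^4\setminus C$, and $p=[0:0:0:1]$.
\end{lem}

\begin{pf}
For $\xi\in\Pic^1(C)$, the space $H^0(E_e\otimes\xi)$ is the kernel of the coboundary map
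$$\delta_e:H^0(\omega\otimes\xi)\lra H^1(\omega^{-1}\otimes\xi).$$
After the choice of a Poincar\'e bundle, the source and target form two bundles of rank 2 on $\Pic^1(C)$, independent of $e$, and $\delta_e$ is linear in $e$. For $e\notin C$, the divisor of $\det\delta_e$ is $\theta(E_e)$. So $\varphi$ is given by four quadratic forms in $e$, the coordinates of $\det\delta_e\in H^0(\OO(2\Theta))$.

These forms vanish on $C$: if $e$ is the point $c\in C$, then every $E_e\otimes\xi$ contains $\omega(-c)\otimes\xi$, which has degree 2 and therefore a nonzero section. They are linearly independent, because the image of $\varphi$ contains $K$. Hence they are a basis of the span of $q_0,q_1,q_2,Q$. Finally, a general ruling of $S$ is a secant $\langle D\rangle$ with $D\in|\omega|$. The $q_i$ vanish on it, and its image is $p$ by Lemma \ref{secant}.
\end{pf}

\subsection{The fibers are conics}

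For $a=[a_0:a_1:a_2]\in\pr^2$, put $a(s,t)=a_0s^2+a_1st+a_2t^2$ and
$$\Pi_a=\{Ma=0\}\subset\pr^4 .$$
The two entries of $Ma$ are the linear forms corresponding to the cubics $s\,a(s,t)$ and $t\,a(s,t)$. They are independent, so $\Pi_a$ is a plane for every $a$.

\begin{lem}\label{pencil}
Normalize $a$ so that $a_i=1$ for some $i$. Then $q=q_i\,a$ on $\Pi_a$. The restrictions of $q_i$ and $Q$ to $\Pi_a$ have finitely many common zeros; in particular they are linearly independent.
\end{lem}

\begin{pf}
The vector $q$ is the cross product of the rows of $M$. Thus $Mq=0$, and $q$ spans the kernel of $M$ unless $q=0$. So on $\Pi_a$ it is a multiple of $a$, and the $i$-th entry gives the factor. The common zeros of $q_i$ and $Q$ on $\Pi_a$ therefore form the set $C\cap\Pi_a$, which is finite because $C$ is irreducible and spans $\pr^4$.
\end{pf}

We can now prove Theorem \ref{A}.

\begin{thm}\label{fibers}
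Let $z=[a_0:a_1:a_2:v]\neq p$, with $a_i=1$. The closure of the scheme $\varphi^{-1}(z)$ is the conic
$$C_z=\{Q=v\,q_i\}\subset\Pi_a .$$
It is singular if and only if $z\in K$. It is a double line if and only if $z=[L\oplus L^{-1}]$ with $L^2\cong\OO$.
\end{thm}

\begin{pf}
In $\pr^4\setminus C$ the fiber has equations $q=q_i\,a$ and $Q=v\,q_i$. The form $q_i$ has no zero on it, so $Mq=0$ gives $Ma=0$. Conversely $Ma=0$ gives $q=q_i\,a$ by Lemma \ref{pencil}. Hence the fiber is $C_z$ with finitely many points removed.

A plane conic is singular if and only if it contains a line, so let $\ell\subset C_z$ be a line. Since $\varphi$ is constant on $\ell\setminus C$, the restrictions of $q_0,q_1,q_2,Q$ to $\ell$ span a space of dimension one. These quadrics generate the ideal of $C$, so the scheme $\ell\cap C$ is a divisor $D$ of degree 2, and $\ell=\langle D\rangle$. By Lemma \ref{secant}, the lines in $C_z$ thus correspond bijectively to the effective divisors $D$ of degree 2 with
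$$z=[\omega(-D)\oplus\omega^{-1}(D)].$$
If $z\notin K$, there is no such $D$. If $z=[L\oplus L^{-1}]$, then $L\not\cong\OO$, and $D$ is the unique member of $|\omega\otimes L|$ or the unique member of $|\omega\otimes L^{-1}|$. The two coincide exactly when $L^2\cong\OO$.
\end{pf}

\section{The conic bundle and its discriminant}

By a \emph{conic bundle} over a variety $Y$ we mean a closed subscheme of a $\pr^2$-bundle over $Y$ which is defined, locally on $Y$, by a quadratic form that vanishes identically on no fiber. Such a scheme is flat over $Y$. The determinant of the form defines the \emph{discriminant divisor}.

We use two standard facts about blow-ups \cite[Section IV.2]{EH}. The blow-up of a variety along the ideal generated by sections $g_0,\dots,g_r$ of a line bundle is the closure of the graph of $[g_0:\dots:g_r]$. If the variety is smooth, $r=1$ and the center has codimension 2, this closure is the hypersurface $ug_1=vg_0$, where $[u:v]$ are the coordinates on $\pr^1$.

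The planes $\Pi_a$ form a $\pr^2$-bundle over $\pr^2$, with total space
$$P=\{(e,a)\in\pr^4\times\pr^2: M(e)\,a=0\}.$$
Let $\Gamma\subset P$ be the scheme-theoretic inverse image of $C$.

\begin{lem}\label{blowup}
We have $P=\Bl_S\pr^4$ and $\tp=\Bl_\Gamma P$. Both varieties are smooth.
\end{lem}

\begin{pf}
The projective bundle $P$ is smooth and irreducible. Over $\pr^4\setminus S$ the kernel of $M$ is spanned by $q$, so there $P$ is the graph of $[q_0:q_1:q_2]$. Hence $P$ is the closure of this graph, which is $\Bl_S\pr^4$.

Blowing up one ideal and then the pull-back of another amounts to blowing up their product \cite[Tag 080A]{St}, so the order does not matter. Thus $\Bl_\Gamma P$ is the blow-up of $\Bl_C\pr^4$ along the pull-back of $\II_S$. Since $S$ is smooth along $C$, there are local coordinates with $\II_S=(w_1,w_2)$ and $\II_C=(w_1,w_2,w_3)$. They show that this pull-back is the ideal of the strict transform of $S$ times that of the exceptional divisor. The last factor is invertible and does not affect the blow-up, so $\Bl_\Gamma P=\tp$.

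Finally, $M$ has rank 1 at every point of $C$, so $\Gamma$ is a $\pr^1$-bundle over $C$. It is a smooth surface, and therefore $\Bl_\Gamma P$ is smooth.
\end{pf}

Projection from $p$ makes $\po$ a $\pr^1$-bundle over the same $\pr^2$. Over the chart $U_i=\{a_i=1\}$ it is $U_i\times\pr^1$, the map to $\pr^3$ is
$$(a,[u:v])\longmapsto[ua_0:ua_1:ua_2:v],$$
and $F$ has equation $u=0$. The next statement completes the proof of Theorem \ref{B}.

\begin{thm}\label{main}
The map $\varphi$ lifts to a conic bundle $\tilde\varphi:\tp\to\po$, whose fiber over $(a,[u:v])\in U_i\times\pr^1$ is the conic of $\Pi_a$ with equation
\begin{equation}\label{conic}
u\,Q=v\,q_i .
\end{equation}
Its discriminant divisor is $\widetilde K+F$.
\end{thm}

\begin{pf}
On the part of $P$ over $U_i$ we have $q=q_i\,a$. So there $\Gamma$ is defined by $q_i=Q=0$, and the rational map $\psi:P\dashrightarrow\po$ induced by $\varphi$ is
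$$\psi(e,a)=(a,[q_i(e):Q(e)]).$$
Hence $\tp=\Bl_\Gamma P$ is the closure of the graph of $\psi$, and we let $\tilde\varphi$ be its projection to $\po$. Since $\Gamma$ has codimension 2, this closure is the hypersurface (\ref{conic}) in the $\pr^2$-bundle $P\times_{\pr^2}\po$ over $\po$. By Lemma \ref{pencil}, the form $uQ-vq_i$ never vanishes identically on $\Pi_a$. So $\tilde\varphi$ is a conic bundle.

For $u\neq0$ the fibers are the conics of Theorem \ref{fibers}, which are singular exactly over $K$. For $u=0$ the fiber is $\{q_i=0\}\subset\Pi_a$. It is singular at the vertex of $S$, because neither $q_i$ nor the equations of $\Pi_a$ involve $y$. The discriminant divisor is therefore $m\widetilde K+nF$ with $m,n\geq1$.

Now intersect with a fiber of $\po\to\pr^2$, that is, with the strict transform of a line through $p$. The discriminant has degree 3 on it, since the determinant of the ternary form $uQ-vq_i$ is cubic in $u,v$. The divisor $F$ has degree 1, and $\widetilde K$ has degree $4-2=2$. Thus $2m+n=3$, and $m=n=1$.
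\end{pf}

\begin{rem}\upshape
The fiber over a point $a\in F\cong\pr^2$ is $S\cap\Pi_a$. It consists of the rulings of $S$ over the roots of $a(s,t)$. So it is a double line along the conic $a_1^2=4a_0a_2$, and a pair of distinct lines elsewhere.
\end{rem}

\begin{rem}\label{literal}\upshape
The map $\psi$ on the ordinary blow-up $P=\Bl_S\pr^4$ is not a morphism. Indeed, it restricts on each plane $\Pi_a$ to the nonconstant map $[q_i:Q]$, whereas every morphism $\pr^2\to\pr^1$ is constant. As $\tp$ is the closure of the graph of $\psi$, every birational modification of $P$ on which $\psi$ becomes a morphism factors through $\tp$. Thus $\tp$ is the smallest modification of $\Bl_S\pr^4$ for which the theorem can hold. The further blow-up does not alter the conics: by (\ref{conic}), each fiber of $\tilde\varphi$ maps isomorphically onto the closure in $P$ of the corresponding fiber of $\psi|_{P\setminus\Gamma}$.
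\end{rem}

\end{document}
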